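# Multi-source invasion percolation in the plane and on transitive graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study invasion percolation started from $k$ random sources in a graph on $n$ vertices. On the complete graph, one tree takes almost everything if $k\ll n^{1/3}$, and no tree is macroscopic if $k\gg n^{1/3}$. Addario-Berry and Barrett asked what happens in low dimensions, and in particular in the plane. We show that on the two-dimensional torus the transition occurs when $k$ is of the order of the inverse one-arm probability of critical percolation, and we find the order of the tree sizes on both sides. On the triangular lattice the threshold is $n^{5/96+o(1)}$. We also show that $k\gg n^{2/5}\log^2 n$ sources leave no macroscopic tree on any connected vertex-transitive graph.

## 1 Introduction

*Invasion percolation*, named by Wilkinson and Willemsen (1983), grows a cluster in a randomly labelled graph by always taking the lightest edge that leaves it. With one source the process is closely tied to critical percolation, and its planar version is well understood (Chayes et al., 1985; Járai, 2003; Garban et al., 2018). Much less is known when many sources compete for the vertices of a finite graph.

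Logan, Molloy and Prałat (2018) studied this competition on the complete graph. They proved that one tree has $n-o(n)$ vertices if $k\ll n^{1/3}$, and that all trees have $o(n)$ vertices if $k$ exceeds $n^{1/3}$ by a suitable polylogarithmic factor. Addario-Berry and Barrett (2023) removed that factor. Both proofs use the fact that a component attracts new vertices in proportion to its size, which fails once the graph has geometry. Addario-Berry and Barrett raised the low-dimensional case as an open problem, pointing to the triangular lattice as a place to start. Bai, Gu and Peres (2026) recently found the order of the probability that two invasions meet on high-dimensional infinite lattices. Their proof needs a mean-field estimate that is unavailable in low dimensions.

In this paper we solve the planar problem. We also prove an upper bound on the threshold that holds on every connected vertex-transitive graph, and so on tori of every dimension.

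Section 2 defines the model and states the results, and Section 3 explains their meaning for seeded clustering. The facts that we need about invasion and percolation are in Section 4, and two concentration tools are in Section 5. The planar phases are treated in Sections 6 and 7, and transitive graphs in Section 8. Section 9 discusses what remains open.

## 2 Definitions and main results

### 2.1 The invasion forest

Let $G$ be a connected graph on $n\ge3$ vertices whose edges have independent labels $U_e$, uniform on $[0,1]$. Let $S$ be an independent, uniformly random set of $k$ vertices, called *sources*. Examine the edges in increasing order of label, and keep an edge unless it closes a cycle or connects two sources. The result is a spanning forest $F$ with $k$ trees, each containing one source. It is also the forest grown by invasion from the set $S$ (Addario-Berry and Barrett, 2023).

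We write $T(x)$ for the tree containing $x$, $\rho(x)$ for its source, and $L_1$ for the size of a largest tree. An edge is *$p$-open* if its label is at most $p$. These edges form a spanning subgraph $G_p$, whose components are the *$p$-clusters*.

A *planar torus* has vertex set $(\mathbb Z/\ell\mathbb Z)^2$, so $n=\ell^2$. We treat two versions together.

- The *square* torus has nearest-neighbour edges, labelled as above.
- The *triangular* torus also has the diagonals in one direction, and is labelled as in Garban et al. (2018). The vertices receive independent uniform weights. The label of an edge is the larger weight at its ends, with ties broken by the smaller one.

Thus $G_{1/2}$ corresponds to critical bond percolation in the first case and to critical site percolation in the second. On a planar torus, "open" means $1/2$-open.

Let $B(x,m)$ be the box of radius $m$ about $x$ in the supremum norm. Let $\pi(m)$ be the probability that an open path joins the origin of the infinite lattice to distance $m$, with $\pi(0)=1$. Put $\sigma(m)=m^2\pi(m)$.

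### 2.2 Asymptotics

Limits are taken as $n\to\infty$, and $k$ may depend on $n$. We write $f\ll g$ for $f=o(g)$. An event holds *a.a.s.* if its probability tends to one. The letters $c,C$ denote positive constants that may change from line to line.

### 2.3 Results

Two lengths govern the planar forest:
$$r=\min\{m\ge1:\pi(m)\le 1/k\},\qquad R=\min\{m\ge 1:\sigma(m)\ge n/k\}.$$
Roughly, $r$ is the largest radius of a critical cluster of a source, and $R$ is the radius beyond which a critical cluster is likely to contain a source. The transition occurs when these are of order $\ell$.

**Theorem 2.1.** *Let $G$ be a planar torus, let $2\le k\le n$, and let $\omega=\omega(n)\to\infty$.*

*(a) If $k\ll1/\pi(\ell)$, then a.a.s.*
$$r^2/\omega\le n-L_1\le\omega r^2 .$$
*Moreover $r\ll\ell$, so a.a.s. $L_1=n-o(n)$.*

*(b) If $k\gg1/\pi(\ell)$, then for any given vertex $x$, a.a.s.*
$$R^2/\omega\le|T(x)|\le\omega R^2 .$$
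*Moreover, a.a.s. $L_1=o(n)$.*

*(c) If $k=\Theta(1/\pi(\ell))$, then a.a.s. $L_1\ge n/\omega$. Also, there is $c>0$ such that $\mathbb P(L_1\le(1-c)n)\ge c$ for all large $n$.*

On the triangular lattice, $\pi(m)=m^{-5/48+o(1)}$ (Lawler et al., 2002). So the threshold is $n^{5/96+o(1)}$. When $k$ and $n/k$ tend to infinity,
$$r^2=k^{96/5+o(1)}\qquad\text{and}\qquad R^2=(n/k)^{96/91+o(1)}.$$
On the square lattice, (P1) below places the threshold between $n^{c}$ and $O(n^{1/4})$. In both cases it is polynomially smaller than on the complete graph.

The second theorem makes no assumption on degree, dimension or expansion. Here and in Proposition 2.3, the edge labels are independent.

**Theorem 2.2.** *There is an absolute constant $C$ such that, for every connected vertex-transitive graph, every $1\le k\le n$ and every vertex $x$,*
$$\mathbb E|T(x)|\le C\left(\frac{n\log^2n}{k}\right)^{5/3}.$$
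*As a result, if $k\gg n^{2/5}\log^2n$, then a.a.s. $L_1=o(n)$.*

On tori there is also a phase in which one tree dominates.

**Proposition 2.3.** *For each $d\ge3$ there is $k_0(n)\to\infty$ such that, on $(\mathbb Z/\ell\mathbb Z)^d$ with $k\le k_0(n)$, a.a.s. $L_1=n-o(n)$.*

For $d\ge3$ these results bound the threshold but do not locate it. Theorem 2.1(a) and Proposition 2.3 are proved in Section 6, Theorem 2.1(b,c) in Section 7, and Theorem 2.2 in Section 8.

## 3 Motivation

Suppose that labels measure dissimilarity and that the sources are marked data points. Then $F$ assigns every point to a marked one. In image segmentation this is the seeded watershed cut (Cousty et al., 2009), and the graph is a planar grid.

Independent labels model an image with no structure. One might expect $k$ random seeds to divide such an image into regions of size about $n/k$. Theorem 2.1 shows that they do not. A polynomial number of seeds is needed just to stop one region from covering almost everything. Even above the threshold, a typical pixel lies in a region larger than the average by a factor of order $1/\pi(R)$.

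## 4 Invasion percolation and its properties

### 4.1 The invasion from one vertex

The *invasion from $x$* lists the vertices as $x=v_1,v_2,\dots,v_n$, where $v_{i+1}$ is reached by the lightest edge leaving $\{v_1,\dots,v_i\}$. This order does not depend on $S$. Once the invasion has met a $p$-cluster, it takes only $p$-open edges until it has covered that cluster.

Let $\tau_x$ be the index of the first source in the list. Given the labels,
$$\mathbb P(\tau_x\le i)\le ik/n,\qquad \mathbb P(\tau_x>i)\le e^{-ik/n},\qquad \mathbb E\tau_x=\frac{n+1}{k+1}\le \frac nk. \tag{1}$$

Let $G/S$ be obtained by identifying the sources. By Kruskal's algorithm, $F$ is the minimum spanning tree of $G/S$.

**Observation 4.1.** *(a) The vertices $v_1,\dots,v_{\tau_x}$ all lie in $T(x)$. (b) A $p$-cluster containing no source lies in a single tree.*

Indeed, for $i<\tau_x$, the edge taken at step $i$ is the lightest across a cut of $G/S$, so it belongs to $F$. For (b), an edge of the cluster can be rejected only for closing a cycle.

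### 4.2 Planar percolation

We use Harris's inequality and three standard facts, valid on both lattices. See Kesten (1987), Nolin (2008) and Járai (2003, Section 2); the form of (P1) used here appears in van den Berg and Conijn (2012).

**(P1)** There is $\alpha>0$ such that, for $1\le m\le M$,
$$c(m/M)^{1/2}\le\pi(M)/\pi(m)\le C(m/M)^\alpha.$$
In particular, $c(M/m)^{3/2}\le\sigma(M)/\sigma(m)\le (M/m)^2$.

**(P2)** A large annulus with a fixed ratio of radii contains an open circuit around its hole with probability at least $c$. With probability at least $c$, no open path crosses it. Both probabilities tend to one as the ratio tends to infinity.

**(P3)** For each $m\ge1$ there is $p_m\in[1/2,1]$ with the following two properties. The origin is joined to distance $m$ by a $p_m$-open path with probability at most $C\pi(m)$. A rectangle with sides between $u$ and $10u$ has a $p_m$-open crossing in the long direction with probability at least $1-Ce^{-cu/m}$.

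If two vertices at distance $u$ are both joined to distance $m$, then we see arms in two disjoint boxes of radius $\min(m,\lfloor u/3\rfloor)$. By (P1), this has probability at most $C(1+m/u)\pi(m)^2$. Hence, for every $v$,
$$\sum_{w\in B(v,10m)\setminus\{v\}}\mathbb P(v\text{ and }w\text{ are both joined to distance }m)\le Cm^2\pi(m)^2. \tag{2}$$

**Observation 4.2.** *Let $B\subseteq B'$ be boxes such that no open path from $B$ leaves $B'$. Let $\Gamma\subseteq B$ be an open circuit surrounding $x$. Then the invasion from $x$ covers the open cluster of $\Gamma$ before it leaves $B'$.*

The invasion stays in $B$ until it meets $\Gamma$. From then until the cluster is covered, every new vertex is joined to $B$ by an open path.

### 4.3 The volume of a planar invasion

Put $\ell_0=\lfloor\ell/10\rfloor$. For $4\le u\le\ell_0$, let $H_x(u,p)$ be the event that $B(x,u)$ contains a $p$-open circuit surrounding $x$ whose $p$-cluster leaves $B(x,\ell_0)$. Apply (P3) to four rectangles around $x$ and to a chain of rectangles of doubling sizes. This gives
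$$\mathbb P\big(H_x(u,p_m)^c\big)\le Ce^{-cu/m}\qquad(m\le u). \tag{3}$$

Let $V_x(M)$ be the number of vertices invaded from $x$ before the invasion leaves $B(x,M)$. The next lemma follows the method of Járai (2003), with an additional event $D$.

**Lemma 4.3.** *Let $1\le M\le\ell_0$, and let $D$ be an event that is increasing in the labels. Then*
$$\mathbb E[V_x(M)\mathbf 1_D]\le C\sigma(M)\,\mathbb P(D)^{1/2}.$$

*Proof.* Vertices within distance $8$ of $x$ contribute $O(\mathbb P(D))$. Let $v\in B(x,M)$ be at a distance in $(2u,4u]$ from $x$, where $u=2^i\ge4$.

Suppose that $H_x(u,q)$ holds. The invasion meets the circuit before leaving $B(x,u)$, and then takes only $q$-open edges until it leaves $B(x,M)$. So if $v$ is counted by $V_x(M)$, a $q$-open path joins $v$ to distance $u$ from itself. Call this last event $A(q)$.

Set $q_j=p_{u/2^j}$ for $0\le j\le i$, and $q_{i+1}=1$. By (P1) and (P3), we have $\mathbb P(A(q_j))\le C2^{j/2}\pi(u)$ for all these $j$. Split according to the least $j$ for which $H_x(u,q_j)$ holds. The event $A(q_j)$ is decreasing in the labels, while $H_x(u,q_{j-1})^c\cap D$ is increasing. Harris's inequality and (3) give
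$$\mathbb P(v\text{ is counted},\,D)\le C\sum_{j\ge0}2^{j/2}\pi(u)\min\{e^{-c2^j},\mathbb P(D)\}\le C\pi(u)\,\mathbb P(D)^{1/2}.$$
There are $O(u^2)$ such vertices $v$. By (P1), the sum of $\sigma(u)$ over dyadic $u\le M$ is $O(\sigma(M))$. ∎

## 5 Concentration tools

In this section $G$ is a connected graph with independent edge labels. The results are used in Section 8.

### 5.1 Resampling an invasion

Let $\mathrm{Inf}_e(y)$ be the probability that $\rho(y)$ changes when $U_e$ is replaced by an independent copy. Put $I(y)=\sum_e\mathrm{Inf}_e(y)$. The following proof adapts the replacement argument of O'Donnell, Saks, Schramm and Servedio (2005).

**Lemma 5.1.** *If $G$ is vertex-transitive and $M=\min\{n,\lceil (n/k)\log n\rceil\}$, then*
$$\mathbb E|T(y)|\le1+M+2M\,I(y).$$

*Proof.* Let $A_x$ be the set of the first $M$ vertices invaded from $x$. We find $A_x$ by revealing the labels of edges $e_1,\dots,e_J$ one at a time. Each of these edges meets $A_x$. The next edge, and the decision to stop, depend only on the labels already seen.

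Let $U'$ be an independent copy of $U$. Obtain $U^j$ from $U$ by substituting $U'$ on $e_1,\dots,e_j$, and let $\rho^j$ be the corresponding source map.

Condition on $J\ge j$ and on the first $j-1$ revealed labels, which determine $e_j$. Then $U^{j-1}$ has independent uniform labels, and $U^j$ is obtained from it by resampling $e_j$. Therefore
$$\mathbb P(\rho^J(y)\ne\rho(y))\le\sum_e\mathbb P(e\text{ meets }A_x)\,\mathrm{Inf}_e(y).$$
Also, $(U^J,S)$ has the law of $(U,S)$ and is independent of $A_x$.

By (1) and Observation 4.1, $\rho(x)\in A_x$ except with probability at most $1/n$. Hence
$$\mathbb P(\rho(x)=\rho(y))\le\frac1n+\sum_v\mathbb P(v\in A_x)\mathbb P(\rho(y)=v)+\sum_e\mathbb P(e\text{ meets }A_x)\,\mathrm{Inf}_e(y).$$
By transitivity, $\sum_x\mathbb P(v\in A_x)$ does not depend on $v$, so it equals $M$. Summing over $x$ finishes the proof. ∎

### 5.2 Chains of bridges

Fix $S$ and $q\in(0,1)$. If $v$ is joined to $S$ in $G_q$, a *bridge* for $v$ is a $q$-open edge whose removal destroys this connection. Its *near side* is the component of $v$ after the removal. All paths from $v$ to $S$ in $G_q$ cross the bridges in the same order, and the near sides are nested.

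Let $N_q(v,s)$ be the number of bridges whose near side has at most $s$ vertices. It is zero if $v$ is not joined to $S$. We show that a long chain of bridges needs a large near side.

**Lemma 5.2.** *There is an absolute constant $C$ such that, with $\Lambda=C\log^{3/2}n$, for all $G,S,q,v$ and $1\le s\le n$,*
$$\mathbb P\big((1-q)N_q(v,s)>\Lambda\sqrt s\big)\le3n^{-10}.$$

*Proof.* Put $N=N_q(v,s)$ and $z=5\sqrt{s\log n}$. We first show that in $G$, and in each of its subgraphs,
$$(1-q)\,\mathbb EN\le z\,\mathbb P(v\leftrightarrow S)+n^{-11}. \tag{4}$$
This is an exploration estimate of the kind used by Aizenman et al. (1987) and by O'Donnell and Servedio (2007).

Explore the $q$-cluster of $v$ by testing, one at a time, untested edges from discovered to undiscovered vertices. Stop when no such edge remains or when $s+1$ vertices have been discovered. Suppose that $Q$ edges are tested and that $O$ of them are $q$-open. Then $O\le s$. Put $Z=O-qQ$.

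For $\beta>0$, each test multiplies the current value of $(1+\beta)^Oe^{-\beta qQ}$ by a factor of conditional mean $(1+\beta q)e^{-\beta q}\le1$. Since $(1+\beta)^O\ge e^{\beta O-\beta^2s/2}$, we get $\mathbb Ee^{\beta Z}\le e^{\beta^2s/2}$. Thus
$$\mathbb P(Z>z)\le e^{-z^2/(2s)}\le n^{-12}.$$

Whether $e$ is tested depends only on the other edges. Consequently
$$\mathbb E[Z\,\mathbf 1_{v\leftrightarrow S}]=(1-q)\sum_e\mathbb P(e\text{ is tested and is a bridge for }v).$$
Every bridge counted by $N$ is tested, because until then the exploration is confined to its near side. So the right side is at least $(1-q)\mathbb EN$. As $Z\le n$, this proves (4).

We now iterate, decomposing along the bridges as in Menshikov (1986). For $j\ge1$, a *prefix* specifies a set $K\ni v$ of at most $s$ vertices, none a source, and the states of all edges meeting $K$. We require that:

- $K$ is connected by $q$-open edges;
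- exactly one $q$-open edge leaves $K$, say to $v'$;
- exactly $j$ edges, including that one, separate $v$ from $v'$ when removed individually.

The event $\{N\ge j\}$ is the disjoint union, over prefixes, of the events that the prefix occurs and $v'\leftrightarrow S$ in $G-K$. These two conditions are independent. When both hold, $N-j$ is at most the corresponding bridge count for $v'$ in $G-K$. At most $n$ prefixes occur simultaneously, since each is determined by a cut edge of $G_q$.

Let $h=\lceil2z/(1-q)\rceil$. Apply Markov's inequality and (4) in $G-K$, and sum over prefixes:
$$\mathbb P(N\ge j+h)\le\frac{z\,\mathbb P(N\ge j)+n^{-10}}{h(1-q)}\le\tfrac12\mathbb P(N\ge j)+n^{-10}.$$
For $j=0$ this follows directly from (4). Hence $\mathbb P(N\ge h\lceil10\log_2n\rceil)\le3n^{-10}$. Since $(1-q)h\le2z+1$, the lemma follows. ∎

## 6 One tree takes over the torus: $k\ll1/\pi(\ell)$

As in the argument of Logan et al. (2018) for the complete graph, we look at a time when a large cluster exists but contains no source. We then use Lemma 4.3 to show that almost every vertex is attached to this cluster.

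By (P1), we have $\pi(r)=\Theta(1/k)$, and $k\pi(\ell)\to0$ implies $r\ll\ell$.

### 6.1 Early phase

Choose $\lambda\to\infty$ so slowly that $\lambda^2\ll\omega$ and $m:=\lceil\lambda r\rceil\ll\ell$. Divide the torus into a $100\times100$ array of nearly equal squares. Let $\mathcal N$ be the event that every union of two adjacent squares has a $p_m$-open crossing in the long direction. By (P3), $\mathcal N$ holds a.a.s.

On $\mathcal N$, all these crossings lie in one $p_m$-cluster $K$. Each square is surrounded by a circuit of $K$ within the eight neighbouring squares. So every path of diameter at least $\ell/20$ meets $K$.

Every vertex of $K$ is joined to distance $m$ by a $p_m$-open path. Hence
$$\mathbb P(\mathcal N,\ K\cap S\ne\emptyset)\le Ck\pi(m)\le C\lambda^{-\alpha}=o(1).$$
Thus the event $\mathcal G=\mathcal N\cap\{K\cap S=\emptyset\}$ holds a.a.s.

### 6.2 Late phase

On $\mathcal N$, let $W_x$ be the number of vertices invaded from $x$ before $K$ is reached.

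**Lemma 6.1.** $\mathbb E[W_x\mathbf 1_{\mathcal N}]\le C\sigma(m)$.

*Proof.* Let $u_j=2^{j+2}m$ for $0\le j\le J$, where $J$ is maximal subject to $u_J\le\ell/25$. Put $u_{J+1}=\ell_0$.

On $\mathcal N$ we always have $W_x\le V_x(\ell_0)$. If $H_x(u_j,p_m)$ also holds for some $j\le J$, then its circuit belongs to $K$, and so $W_x\le V_x(u_j)$. Therefore
$$W_x\mathbf 1_{\mathcal N}\le V_x(u_0)+\sum_{j=0}^JV_x(u_{j+1})\mathbf 1_{H_x(u_j,p_m)^c}.$$
By Lemma 4.3 and (3), the expectation is at most $C\sum_{j\ge0}4^je^{-c2^j}\sigma(m)$. ∎

On $\mathcal G$, Observation 4.1 shows that $K$ lies in one tree, and that this tree contains every $x$ with $\tau_x>W_x$. By (1) and Lemma 6.1,
$$\mathbb E[(n-L_1)\mathbf 1_{\mathcal G}]\le\sum_x\frac kn\,\mathbb E[W_x\mathbf 1_{\mathcal N}]\le Ck\pi(m)m^2\le C\lambda^2r^2.$$
Markov's inequality gives the upper bound in Theorem 2.1(a).

### 6.3 What the other trees keep

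For an integer $m\ge2$, call $v$ *anchored* if:

- $B(v,2m)\setminus B(v,m)$ contains an open circuit around $v$, joined to $v$ by an open path in $B(v,2m)$;
- no open path from $B(v,3m)$ leaves $B(v,4m)$.

This event is determined inside $B(v,5m)$. By Harris's inequality, independence, (P1) and (P2), its probability is $\Theta(\pi(m))$ for large $m\le\ell/100$.

If a source $v$ is anchored, Observations 4.1 and 4.2 give $\rho(x)\in B(v,4m)$ for every $x\in B(v,m)$. So if two anchored sources $v,w$ are more than $10m$ apart, no tree meets both $B(v,m)$ and $B(w,m)$. In that case
$$n-L_1\ge(2m+1)^2. \tag{5}$$

The lower bound in Theorem 2.1(a) is trivial when $r^2\le\omega$, as $k\ge2$. Otherwise take $m=\lfloor r/\omega^{1/4}\rfloor$. Let $X$ count anchored sources. Its mean $\mu=\Theta(k\pi(m))$ tends to infinity by (P1).

Let $Y$ count ordered pairs of distinct anchored sources within distance $10m$. Any $j$ given vertices are all sources with probability at most $(k/n)^j$. So (2) gives
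$$\mathbb EY\le C\mu^2m^2/n=o(\mu^2),\qquad \operatorname{Var}X\le\mu+\mathbb EY=o(\mu^2).$$
Hence a.a.s. $X(X-1)>Y$, and (5) applies. This completes the proof of Theorem 2.1(a).

### 6.4 Extending the argument to higher dimensions

*Proof of Proposition 2.3.* Let $\theta(p)$ be the percolation probability on $\mathbb Z^d$. We use three known results.

- We have $\theta(p)\to0$ as $p\downarrow p_c$. This follows from right-continuity and $\theta(p_c)=0$; see Feng (2026, Theorem 1) and the history given there.
- For $p>p_c$, the largest $p$-cluster $K$ of the torus satisfies $|K|/n\to\theta(p)$ in probability. The lower bound follows from the result for boxes (Pisztora, 1996), and the upper bound from the law of large numbers.
- For $p>p_c$, the invasion on $\mathbb Z^d$ almost surely meets an infinite $p$-cluster (Chayes et al., 1985; Häggström et al., 1999).

Fix $k$ and $p>p_c$. By the second result, the probability that a given vertex is joined to distance $M$ in $G_p$ but lies outside $K$ tends to zero as $n\to\infty$ and then $M\to\infty$. Together with the third result, this shows that the number $W_x$ of vertices invaded before reaching $K$ is bounded in probability. So $\mathbb P(\tau_x\le W_x)\to0$ by (1).

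The cluster $K$ contains a source with probability at most $k\theta(p)+o(1)$. Observation 4.1 now gives, for each $\varepsilon>0$,
$$\limsup\mathbb P(L_1<(1-\varepsilon)n)\le k\theta(p).$$
Letting $p\downarrow p_c$ proves the claim for every fixed $k$. A diagonal argument provides $k_0$. ∎

## 7 Trees stay close to their sources: $k\gg1/\pi(\ell)$

We return to the planar torus. By (P1), $\sigma(R)=\Theta(n/k)$. Also, $R\ll\ell$ in case (b) of Theorem 2.1, and $R=\Theta(\ell)$ in case (c).

### 7.1 Upper bound

We begin with a second moment estimate in the style of Kesten (1986).

**Lemma 7.1.** *Let $m\le\ell/100$ be large. With probability at least $c$, the annulus $B(x,6m)\setminus B(x,m)$ contains an open circuit around $x$ that is joined, by open paths within the annulus, to at least $c\sigma(m)$ vertices.*

*Proof.* Let $E$ be the event that $B(x,2m)\setminus B(x,m)$ and $B(x,6m)\setminus B(x,5m)$ both contain open circuits around $x$. Let $Z$ count the vertices of $B(x,4m)\setminus B(x,3m)$ that are joined to distance $11m$ from themselves.

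On $E$, each of these vertices is joined within the annulus to one of the two circuits. So one circuit receives at least $Z/2$ of them. Harris's inequality, (P1) and (P2) give $\mathbb E[Z\mathbf 1_E]\ge c\sigma(m)$, and (2) gives $\mathbb EZ^2\le C\sigma(m)^2$. The Paley–Zygmund inequality finishes the proof. ∎

Choose $\lambda\to\infty$ with $\lambda^2\ll\omega$ and $\lambda R\ll\ell$. Between radii $\lambda^{1/3}R$ and $\lambda^{2/3}R$ there are $\Theta(\log\lambda)$ disjoint annuli of the type in Lemma 7.1. So a.a.s. one of them contains an open circuit around $x$ whose cluster has at least $c\lambda^{1/2}n/k$ vertices. This cluster a.a.s. contains a source.

By (P2), a.a.s. no open path from $B(x,\lambda^{2/3}R)$ leaves $B(x,\lambda R)$. Observations 4.1 and 4.2 then give $\rho(x)\in B(x,\lambda R)$.

Call $y$ *far* if $\rho(y)\notin B(y,\lambda R)$. We have shown that the expected number of far vertices is $o(n)$. In a tree with more than $2(2\lambda R+1)^2$ vertices, at least half of the vertices are far. So the expected number of vertices in such trees is $o(n)$. This gives $L_1=o(n)$ a.a.s. By translation invariance, it also gives $|T(x)|\le\omega R^2$ a.a.s.

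### 7.2 Lower bound

Here we assume only that $R=O(\ell)$, and prove that a.a.s. $|T(x)|\ge R^2/\omega$. We may suppose that $R^2>\omega$. Put $m=\lfloor R/\omega^{1/3}\rfloor$ and $M=\lfloor R/\omega^{1/6}\rfloor$.

By (P2), a.a.s. $B(x,\sqrt{mM})$ contains an open circuit $\Gamma$ around $B(x,m)$, and no open path from $B(x,\sqrt{mM})$ leaves $B(x,M/2)$. On this event, for each $y\in B(x,m)$, the invasion from $y$ covers $\Gamma$ before leaving $B(y,M)$.

By (1) and Lemma 4.3, the probability that this invasion meets a source before leaving $B(y,M)$ is at most $C(k/n)\sigma(M)=o(1)$. Applying this to both $x$ and $y$, Observation 4.1 gives $\mathbb P(y\notin T(x))=o(1)$, uniformly in $y\in B(x,m)$. So a.a.s. $T(x)$ contains at least half of $B(x,m)$. This completes the proof of Theorem 2.1(b).

### 7.3 The critical window

Suppose that $k=\Theta(1/\pi(\ell))$. Since $R=\Theta(\ell)$, the previous subsection gives $L_1\ge n/\omega$ a.a.s., for every $\omega\to\infty$.

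Now take $m=\lfloor\ell/100\rfloor$, and two boxes of radius $m$ whose centres are $\lfloor\ell/2\rfloor$ apart. Let $X_1$ and $X_2$ count the anchored sources in them. Anchoring in the two boxes depends on independent sets of labels. Hence $\mathbb E[X_1X_2]\ge c$, and (2) gives $\mathbb E[(X_1X_2)^2]\le C$. Thus $X_1X_2>0$ with probability bounded away from zero. Theorem 2.1(c) now follows from (5).

## 8 No giant tree on a transitive graph: $k\gg n^{2/5}\log^2n$

Put $t=n/k$. In view of Lemma 5.1, we need to bound the total influence. The obvious bound $I(y)=O(t)$ would only handle $k$ above about $\sqrt n$. We prove the following.

**Lemma 8.1.** *On every connected graph with independent edge labels, $I(y)\le Ct^{2/3}\log^{7/3}n$.*

### 8.1 Outlets and ponds

Let $y_q$ be the first vertex on the forest path from $y$ to $\rho(y)$ after which all labels are at most $q$. Paths in a minimum spanning tree minimise the largest label. So $y_q$ is also the first vertex of this path that is joined to $S$ in $G_q$.

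We can find $y_q$ from the minimum spanning tree of the graph obtained from $G/S$ by contracting $G_q$. Hence it is determined by
$$\mathcal D_q=\big(S,(\max\{U_e,q\})_e\big).$$

Let $\mathcal B_q$ be the set of bridges for $y_q$ in $G_q$. Call $g$ an *outlet* if $g\in\mathcal B_{U_g}$. Its *pond* $P(g)$ is its near side in $G_{U_g}$.

All values $U_g\le q$ give the same $\mathcal D_q$. So, conditioning on $U_g$, for any $\phi(q,g)\ge0$ determined by $\mathcal D_q$ we have
$$\mathbb E\sum_{g\text{ outlet}}\phi(U_g,g)=\int_0^1\mathbb E\sum_{g\in\mathcal B_q}\phi(q,g)\,\frac{dq}q. \tag{6}$$

The ponds are disjoint. Indeed, if $g,g'$ are outlets with $U_{g'}<U_g$, then edges lighter than $g$ join every vertex of $P(g')$ to $S$, and join no vertex of $P(g)$ to $S$.

The invasion from $y$ traverses the whole forest path by time $\tau_y$. It reaches $y_{U_g}$ before taking $g$, and so must cover $P(g)$ before taking $g$. By (1),
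$$\mathbb E\sum_{g\text{ outlet}}|P(g)|\le\mathbb E\tau_y\le t. \tag{7}$$

For an outlet $g$, let $j(g)$ be its position in $\mathcal B_{U_g}$, counted from $y_{U_g}$. Put $X(g)=(1-U_g)\,j(g)$.

**Lemma 8.2.** $I(y)\le4\,\mathbb E\sum_{g\text{ outlet}}X(g)$.

*Proof.* By symmetry, $\mathrm{Inf}_e(y)$ is twice the probability that the new label $U'_e$ exceeds $U_e$ and changes $\rho(y)$. Suppose that this happens.

Then $e$ lies on the forest path from $y$ to $S$. Let $D\ni y$ be the part of $T(y)$ that $e$ separates from its source. The edge $e$ is replaced by the lightest other edge $f$ leaving $D$. We have $U_f<U'_e$, and $f$ leads to a different tree of $F$.

Let $g$ be the heaviest edge on the forest path from $e$ to $S$, including $e$, and put $q=U_g$. As $f$ leads to a different tree, the cycle that it closes with $F$ in $G/S$ contains $g$. Hence $U_f>q$.

It follows that $U'_e>q$, and that $e$ is the only $q$-open edge leaving $D$. Since $y_q\in D$, we get $e\in\mathcal B_q$. Also, $g$ is the heaviest edge on the forest path from $y_q$, so no path of lighter edges joins $y_q$ to $S$. Thus $g$ is an outlet.

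Summing over $e$ and using (6),
$$I(y)\le2\,\mathbb E\sum_{g\text{ outlet}}(1-U_g)|\mathcal B_{U_g}|=2\int_0^1(1-q)\,\mathbb E|\mathcal B_q|^2\,\frac{dq}q .$$
The positions of the edges of $\mathcal B_q$ sum to at least $|\mathcal B_q|^2/2$. A second use of (6) gives the lemma. ∎

### 8.2 Summing over the outlets

Outlets with small $X$ are controlled by (6). Outlets with large $X$ have large ponds by Lemma 5.2, and so are controlled by (7).

*Proof of Lemma 8.1.* Put $\varepsilon=n^{-3}$ and $a=(t\log^2n)^{1/3}$. We bound $\mathbb E\sum X(g)$ by placing each outlet in the first of the following classes that applies.

(i) *$U_g\notin[\varepsilon,1-\varepsilon]$.* The expected number of such edges is at most $\varepsilon n^2$, and $X(g)\le n$. So they contribute $O(1)$.

(ii) *$X(g)>\Lambda\sqrt{|P(g)|}$.* With $q=U_g$, we have $N_q(y_q,|P(g)|)\ge j(g)$. For fixed $q$, the bound in Lemma 5.2 holds for all pairs $(v,s)$ at once, except with probability at most $3n^{-8}$. There are at most $n$ bridges, each with position at most $n$. So, by (6), this class contributes at most
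$$3n^{-6}\log(1/\varepsilon)=O(1).$$

(iii) *$X(g)\le a$.* Each position occurs at most once in $\mathcal B_q$. By (6), the contribution is at most
$$\int_\varepsilon^{1-\varepsilon}\sum_{j\le a/(1-q)}(1-q)j\,\frac{dq}q\le a^2\int_\varepsilon^{1-\varepsilon}\frac{dq}{q(1-q)}\le6a^2\log n .$$

(iv) *All other outlets.* These satisfy $X(g)\le X(g)^2/a\le\Lambda^2|P(g)|/a$. By (7), they contribute at most $\Lambda^2t/a$.

Each of the four bounds is $O(t^{2/3}\log^{7/3}n)$, and Lemma 8.2 completes the proof. ∎

*Proof of Theorem 2.2.* Lemmas 5.1 and 8.1 give
$$\mathbb E|T(x)|\le Ct^{5/3}\log^{10/3}n=C(t\log^2n)^{5/3}.$$
If $k\gg n^{2/5}\log^2n$, this is $o(n)$. Then $\mathbb EL_1^2\le\sum_x\mathbb E|T(x)|=o(n^2)$, and Markov's inequality applies. ∎

## 9 Concluding remarks

We conjecture that the complete graph is extremal, in the sense that $k\gg n^{1/3}$ sources leave no macroscopic tree on any connected vertex-transitive graph. The loss in Theorem 2.2 comes from the possibility of many outlets with small ponds. If the expected number of outlets were $n^{o(1)}$, then Lemma 5.2, (7) and the Cauchy–Schwarz inequality would give $I(y)\le t^{1/2}n^{o(1)}$. This would yield the exponent $1/3$, but we cannot prove such a bound on the number of outlets.

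For tori with $3\le d\le5$, we expect the threshold to be the inverse one-arm probability, as in the plane. Our planar proofs rely on circuits, and this problem remains open.
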